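# Tight inapproximability of strong edge colouring and of all distance colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-hard to distinguish $n$-vertex graphs whose edges can be partitioned into $n^{1+\varepsilon}$ induced matchings from graphs that need $n^{2-\varepsilon}$. Hence strong edge colouring is NP-hard to approximate within $n^{1-\varepsilon}$. This is optimal, and the previous bound was $n^{1/3-\varepsilon}$. More generally, for every fixed $t\ge2$ we determine the optimal approximation exponent of distance-$t$ vertex and edge colouring, both in the number of vertices and in the maximum degree.

## 1. Introduction

In a *distance-$t$ vertex colouring*, distinct vertices at distance at most $t$ receive different colours. In a *distance-$t$ edge colouring*, distinct edges receive different colours if they have endpoints at distance at most $t-1$. We say that such pairs *conflict*, and write $\chi_t$ and $\chi'_t$ for the minimum numbers of colours. The *strong chromatic index* $\chi'_2$ is the least number of induced matchings that partition the edges. Throughout, $n$ is the number of vertices and $\Delta$ is the maximum degree.

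### Previous results

The case $t=1$ is understood. Edge colouring can be solved with one extra colour by Vizing's theorem, and vertex colouring is NP-hard to approximate within $n^{1-\varepsilon}$ [FK, Z].

For vertex colouring with $t\ge2$, the known hardness is $n^{1/2-\varepsilon}$ [AGH, CLN]. For even $t$ this matches the greedy $O(\sqrt n)$ bound, which goes back to McCormick [M] for $t=2$.

For edge colouring, Chalermsook, Laekhanukit and Nanongkai [CLN] proved hardness $n^{1/3-\varepsilon}$ for $t\in\{2,3\}$ and $n^{1/2-\varepsilon}$ for $t\ge4$. They noted that no $O(n^{1-\varepsilon})$-approximation was known, and left the gap open. I know of no later improvement of these bounds.

### New results

Define exponents $\nu$ and $\zeta$ as follows.

| Problem | Previous hardness exponent in $n$ | $\nu$ | $\zeta$ |
|---|---|---|---|
| **Strong edge colouring** ($t=2$) | 1/3 | **1** | 1 |
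| Edges, $t=3$ | 1/3 | **1/2** | 1 |
| Edges, even $t\ge4$ | 1/2 | **2/3** | $t/2$ |
| Edges, odd $t\ge5$ | 1/2 | 1/2 | $(t-1)/2$ |
| Vertices, even $t$ | 1/2 | 1/2 | $t/2$ |
| Vertices, odd $t\ge3$ | 1/2 | **2/3** | $(t+1)/2$ |

**Theorem 1.** Fix $t\ge2$ and $\varepsilon>0$. For each problem in the table:

1. Approximation within $n^{\nu-\varepsilon}$ is NP-hard.
2. For every sufficiently large constant $\Delta$, approximation within $\Delta^{\zeta-\varepsilon}$ is NP-hard on graphs of maximum degree at most $\Delta$.
3. Greedy colouring has ratio $O(\min\{n^\nu,\Delta^\zeta\})$.

The new contributions are the bold entries of part 1 and all of part 2. The reductions are deterministic. Part 3 is elementary and is included to show tightness.

### Approach

The starting point is the reduction of Katsikarelis, Lampis and Paschos [KLP] for $d$-Scattered Set. They replace each vertex of a hard independent-set instance by a $\delta$-ary tree, with additional graphs overlaid on its levels. Adjacency becomes a short path between two roots, and the degree drops to about its $\lfloor d/2\rfloor$-th root.

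Their solutions need only use the roots. In a colouring problem, every auxiliary vertex or edge must also be coloured, and this cost can destroy the gap. We remove this obstacle in two steps.

First, we overlay Ruzsa–Szemerédi graphs on the levels of a tree. The result is a graph with *bounded* independence number whose bipartite double cover has nearly linear strong chromatic index. Intersecting a hard instance with this graph preserves hardness and settles strong edge colouring (Sections 2 and 3).

Second, we interleave many copies of the trees of [KLP] in the pattern of a butterfly network. The graph from the first step then supplies a cheap colouring of all auxiliary objects (Section 4).

### Hardness results used

**Theorem A** (Zuckerman [Z], derandomising [FK]). For every $\kappa>0$, it is NP-hard to distinguish $N$-vertex graphs with $\chi\le N^\kappa$ from those with $\chi\ge N^{1-\kappa}$.

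**Theorem B** (Khot [K]; see [MS] for this formulation). For every sufficiently large $k$ there is a constant $D$ such that, for graphs $G_0$ of maximum degree at most $D$, it is NP-hard to distinguish $\chi(G_0)\le k$ from $\alpha(G_0)\le k^{-(\log k)/25}|V(G_0)|$.

Theorem B is needed only for part 2.

## 2. A graph with bounded independence number and few arc colours

An *arc* of a simple graph $U$ is an ordered pair $(a,c)$ with $a=c$ or $ac\in E(U)$. A colouring $\varphi$ of the arcs is *separating* if it has the following property.

> **(S)** If arcs $(a,c)$ and $(a',c')$ have the same colour, and at least one of $(a,c')$ and $(a',c)$ is an arc, then $(a,c)=(a',c')$.

In particular, an arc is determined by its colour and either one of its coordinates.

**Lemma 2.** For every $\eta>0$ there is an integer $s$ with the following property. For all large $\delta$, one can construct in time polynomial in $\delta$ a graph $U$ on $\delta$ vertices with $\alpha(U)\le s$, together with a separating colouring that uses at most $\delta^{1+\eta}$ colours.

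**Proof.** Choose integers $C,D\ge2$ with $1/D+\log_C18<\eta$.

*Step 1: a nearly complete relation.* This step is a variant of the construction of Alon, Moitra and Sudakov [AMS]. Let $X_d=\{0,\dots,C-1\}^d$, and let $\mu_d$ be the mean of $\|x-y\|^2$ over $X_d^2$. Put
$$R_d=\{(x,y)\in X_d^2:\ \big|\|x-y\|^2-\mu_d\big|\le d\}.$$
By Hoeffding's inequality, $R_d$ misses at most a $2e^{-2d/C^4}$ fraction of the pairs. For $d=0$ it misses none.

The number of $z\in\mathbb Z^d$ with $\|z\|^2\le2d$ is at most $2^{2d}(\sum_{j\in\mathbb Z}2^{-j^2})^d\le9^d$. So we can greedily find $g:X_d\to[9^d]$ that distinguishes any two points at squared distance at most $2d$. Colour $(x,y)\in R_d$ by $\psi(x,y)=(x+y,g(x))$. This uses at most $(18C)^d$ colours.

Suppose that distinct pairs $(x,y),(x',y')\in R_d$ have the same colour. Then $z=x'-x=y-y'$ satisfies $\|z\|^2>2d$. The parallelogram law gives
$$\|x-y'\|^2=\|x'-y\|^2=\tfrac12\big(\|x-y\|^2+\|x'-y'\|^2\big)-\|z\|^2<\mu_d-d.$$
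Thus neither $(x,y')$ nor $(x',y)$ lies in $R_d$.

*Step 2: overlaying it on a tree.* Let $k$ be least with $\delta_0:=C^{kD}\ge\delta$. Then $\delta_0\le C^D\delta$. Order the alphabet $\Sigma=X_k$ linearly. Our vertices are the words in $\Sigma^D$, viewed as the leaves of a tree of depth $D$.

For each $j\in[D]$ and each pair $a<a'$ in $\Sigma$, choose two *shifts* $\xi,\xi'\in X_{k(D-j)}$. Any two distinct words can be written uniquely as $(p,a,x)$ and $(p,a',y)$, where $p\in\Sigma^{j-1}$, $a<a'$ and $x,y\in X_{k(D-j)}$. Make them adjacent if
$$(x\oplus\xi,\ y\oplus\xi')\in R_{k(D-j)},$$
where $\xi,\xi'$ are the shifts of $(j,a,a')$ and $\oplus$ is coordinatewise addition modulo $C$.

Colour the two arcs of this edge by $(j,p,a,a',\psi(x\oplus\xi,y\oplus\xi'))$, together with a bit giving the direction. Give each arc $(w,w)$ a colour of its own. By Step 1 this colouring is separating, whatever the shifts. For large $\delta$, the number of colours is at most
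$$\delta_0+2\sum_{j=1}^D C^{k(j+1)}(18C)^{k(D-j)}\le3D\,\delta_0^{\,1+1/D+\log_C18}\le\delta^{1+\eta}.$$

*Step 3: choosing the shifts.* Fix an integer $q$ with $(q-1)/(2C^4)\ge D\ln C+1$. A *fan* is a set of $q$ words that, for some $j$, share their first $j-1$ letters and have pairwise different $j$-th letters.

Choose all shifts independently and uniformly. Different pairs in a fan use different shifts. For $k\ge C^4$, each pair is non-adjacent with probability at most $e^{-k/C^4}$. So the expected number of fans that are independent sets is at most
$$C^{kDq}\exp\Big(-\frac{k}{C^4}\binom q2\Big)\le e^{-kq}<1.$$
There are polynomially many fans and shifts, and each shift has polynomially many values. The method of conditional expectations therefore finds, in polynomial time, shifts for which no fan is independent.

Every node in the prefix tree of an independent set now has fewer than $q$ children. So the set has size at most $s:=q^D$. Finally, take any induced subgraph on $\delta$ vertices. ∎

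We also use the strong power $U^b$. Its vertex set is $V(U)^b$, and two distinct words are adjacent if they form an arc in every coordinate.

The number $\alpha(U^b)$ is bounded in terms of $s$ and $b$. To see this, colour each pair in an independent set by a coordinate in which it is not an arc. There is no monochromatic set of size $s+1$, so Ramsey's theorem applies.

## 3. Hard instances and strong edge colouring

Let $W$ be a graph on $N$ vertices. An *$L$-instance over $W$* consists of a graph $G$, a labelling $\lambda:V(G)\to V(W)$ that maps edges to edges, and a family of *bags*. A bag is a pair $\beta=(A_\beta,B_\beta)$ of vertex sets. The bags are divided into at most $L$ *classes*, and we require:

- $\lambda$ is injective on each $A_\beta$ and on each $B_\beta$;
- for each ordered pair $(v,u)$ of adjacent vertices, some bag has $v\in A_\beta$ and $u\in B_\beta$;
- within a class, the sets $A_\beta\cup B_\beta$ are pairwise disjoint.

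It follows that each vertex has at most $L$ neighbours with any given label.

The *Hall ratio* $\rho(G)$ is the maximum of $|S|/\alpha(G[S])$ over nonempty $S\subseteq V(G)$. Given $\eta>0$, call an instance
$$\text{YES if }\chi(G)\le N^\eta,\qquad\text{NO if }\rho(G)\ge N^{1-\eta}.$$

**Proposition 3.** Fix positive integers $s,b$ and $0<\eta<1/2$.

(a) Suppose that $N$-vertex graphs $W_N$ with $\alpha(W_N)\le s$ can be constructed in polynomial time for all large $b$-th powers $N$. Then it is NP-hard to distinguish YES from NO for instances over $W_N$ with $N$ vertices and a single bag.

(b) For every sufficiently large constant $N$ and every $N$-vertex graph $W$ with $\alpha(W)\le s$, it is NP-hard to distinguish YES from NO for $N^\eta$-instances over $W$.

Part (b) is proved in Section 5.

**Proof of (a).** Put $\kappa=\eta/(s+2)$. Apply Theorem A with $\kappa/2$, and add isolated vertices up to the next $b$-th power $N$. This gives a graph $G_0$ with $\chi(G_0)\le N^\kappa$ or $\chi(G_0)\ge N^{1-\kappa}$.

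Identify $V(G_0)$ with $V=V(W_N)$, and let $G$ have edge set $E(G_0)\cap E(W_N)$. Use the identity labelling and the single bag $(V,V)$. If $\chi(G_0)\le N^\kappa$, this is a YES instance.

Otherwise, repeatedly delete from $G_0$ an independent set of size at least $2N^\kappa$. There are at most $N^{1-\kappa}/2$ deletions. So the remaining set $S$ has $|S|\ge\chi(G_0[S])\ge N^{1-\kappa}/2$ and $a:=\alpha(G_0[S])<2N^\kappa$.

Let $I$ be independent in $G[S]$. Every clique of $W_N[I]$ is independent in $G_0$. Hence $W_N[I]$ has clique number at most $a$ and independence number at most $s$. The Erdős–Szekeres bound gives $|I|\le\binom{a+s}{s}\le(3N^\kappa)^s$. For large $N$, therefore,
$$\rho(G)\ge\frac{N^{1-(s+1)\kappa}}{2\cdot3^s}\ge N^{1-\eta}.\qquad∎$$

**Lemma 4.** If $S$ attains $\rho=\rho(G)$, then $G[S]$ has minimum degree at least $\rho-1$.

**Proof.** Deleting a vertex $v$ and its neighbours from $G[S]$ lowers the independence number by at least one. Hence $|S|-\deg_S(v)-1\le\rho(\alpha(G[S])-1)=|S|-\rho$. ∎

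In the rest of this section and in Section 4, $U$ and $\varphi$ come from Lemma 2, and $M=\delta^{1+\eta}$.

**Proposition 5.** Every $L$-instance $G$ over $U$, with $\rho=\rho(G)$, satisfies
$$\tfrac12\rho(\rho-1)\le\chi'_2(G)\le2L^2\chi(G)^2M.$$

**Proof.** Take $S$ as in Lemma 4. The graph $G[S]$ has at least $|S|(\rho-1)/2$ edges. Each of its induced matchings has at most $\alpha(G[S])=|S|/\rho$ edges. This proves the lower bound.

For the upper bound, let $f$ be an optimal proper vertex colouring of $G$. For each pair of labels, the vertices carrying those labels induce a graph of maximum degree at most $L$. Give each such graph a greedy strong edge colouring $g$ with at most $2L^2$ colours. Orient the edges of $G$ arbitrarily, and colour $(v,u)$ by
$$\big(f(v),\ f(u),\ \varphi(\lambda(v),\lambda(u)),\ g(vu)\big).$$

Suppose that distinct edges $(v,u)$ and $(v',u')$ have the same colour and conflict. Then one of $vv'$, $uu'$, $vu'$, $v'u$ is an edge. (This also holds when they share an endpoint.) The first two possibilities are excluded by $f$. In the other two, (S) shows that the edges have the same pair of labels. Then $g$ distinguishes them, a contradiction. ∎

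Apply Proposition 3(a) with $b=1$ and $W_N=U$, so that $n=N=\delta$ and $L=1$. By Proposition 5, it is NP-hard to distinguish
$$\chi'_2(G)\le2n^{1+3\eta}\qquad\text{from}\qquad\chi'_2(G)\ge n^{2-2\eta}/4.$$
This proves the $n^{1-\varepsilon}$ hardness of strong edge colouring.

## 4. Interleaved trees

### 4.1 Construction

Fix $\ell\ge2$ and put $h=\lfloor\ell/2\rfloor$. The construction has two versions. In the *full* version, every integer is *active*. In the *thin* version, the active integers are those congruent to $1$ modulo $h$.

Let $r$ be the number of active integers among any $h$ consecutive integers, and let $b$ be the number in $[1,\ell-h]$. Thus:

- in the full version, $r=h$ and $b=\lceil\ell/2\rceil$;
- in the thin version, $r=1$, with $b=1$ for even $\ell$ and $b=2$ for odd $\ell$.

A *word* assigns a letter of $V(U)$ to each of the $r+b$ active positions in $[1,\ell]$. Inactive positions carry no letter.

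Let $G$ be an $L$-instance over $U^b$, and put $N=\delta^b$. For each $v\in V(G)$, create a *cluster* of *roots* $Q_v=\{v\}\times V(U)^r$.

For every bag $\beta$, all adjacent $v\in A_\beta$ and $u\in B_\beta$, and all $x,y\in V(U)^r$, form the words
$$\sigma=(x,\lambda(v)),\qquad\tau=(\lambda(u),y).$$
Add a path of length $\ell$ from $(v,x)$ to $(u,y)$, called a *route* with *source* $v$ and *target* $u$. For $0<i<\ell$, its vertex in *layer* $i$ is $(\beta,i,w)$, where $w_p=\tau_p$ for $p\le i$ and $w_p=\sigma_p$ for $p>i$. Its $i$-th edge is in *step* $i$. Roots are in layer $0$.

Let $H$ be the simple graph formed by the roots and all routes, where vertices with the same name are identified. The routes leaving one root in one bag form a tree with branching at most $\delta$, as in [KLP].

A step changes at most one letter, so
$$\Delta(H)\le2L\delta.\tag{1}$$
If $G$ has $N$ vertices and one bag, then
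$$|V(H)|\le\ell\,\delta^{r+b}.\tag{2}$$

**Proposition 6.** We have
$$\chi_\ell(H)\le\ell L\chi(G)M^r,\qquad\chi'_{\ell+1}(H)\le\ell L\chi(G)^2M^{r+1}.$$
If $\rho=\rho(G)>1$, then also
$$\chi_\ell(H)\ge\rho\,\delta^r,\qquad\chi'_{\ell+1}(H)\ge\frac{\rho(\rho-1)}{N}\,\delta^{r+1}.$$

### 4.2 Basic facts

A non-root vertex in layer $i$ *records* $\tau_p$ for $p\le i$ and $\sigma_p$ for $p>i$. An edge in step $i$ records $\tau_p$ for $p\le i$ and $\sigma_p$ for $p\ge i$. Each such object belongs to one bag. It is determined by its bag, its layer or step, and its recorded letters.

Since $\lambda$ is injective on each side of a bag, a non-root vertex in a layer $i\le h$ determines the source of every route through it. One in a layer $i\ge\ell-h$ determines the target. In particular, the step of an edge is well defined even when $\ell=2$, because source and target differ.

Define the *owner* of a root $(v,x)$ to be $v$. The owner of any other vertex is its source if its layer is at most $h$, and its target otherwise. An edge is traversed *forward* if it is traversed in the direction of its routes.

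**(F1)** On every route, $(\sigma_{p+h},\tau_p)$ is an arc of $U$ for each active $p\in[1,\ell-h]$.

These are corresponding letters of the adjacent labels $\lambda(v)$ and $\lambda(u)$.

**(F2)** The ends of a forward walk of length $\ell$ have owners that are adjacent in $G$.

Such a walk uses each step once. The owner changes only in step $h+1$, where it moves to a neighbour in $G$.

We assign integer *heights* to the vertices along a walk. The height is congruent to the layer modulo $\ell$. It increases by one along a forward edge and decreases by one along a backward edge.

**(F3)** Suppose all heights on a walk lie within $h$ of a multiple $z$ of $\ell$. Then there is one $v\in V(G)$ such that the vertices above $z$ have source $v$, those below $z$ have target $v$, and those at height $z$ lie in $Q_v$.

This holds for each edge of the walk, since the edge lies on a route. It therefore holds for the whole walk.

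### 4.3 Proof of the lower bounds

Take $S$ as in Lemma 4. Every $v\in S$ has a neighbour. Routes in a common bag from two roots of $Q_v$ to the same final root meet in layer $h$. So any two roots of $Q_v$ are within distance $2h\le\ell$. Roots in clusters of adjacent vertices are joined by a route.

Consequently, in a distance-$\ell$ vertex colouring, each colour appears on at most $\alpha(G[S])$ of the $|S|\delta^r$ roots over $S$. This gives $\chi_\ell(H)\ge\rho\delta^r$.

An edge in step $1$ fixes the bag and the first letter of the target's label. It therefore lies on routes to at most $\delta^{b-1}$ targets. By Lemma 4, each root over $S$ has at least $(\rho-1)/\delta^{b-1}$ edges in step $1$. In a distance-$(\ell+1)$ edge colouring, each colour appears on at most $\alpha(G[S])$ of all these edges. This gives the second lower bound.

### 4.4 Proof of the upper bounds

Let $f$ be an optimal proper vertex colouring of $G$. For each active $p\in[1-h,\ell]$, define a *check*
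$$c_p=\begin{cases}\sigma_{p+h}&p\le0,\\ \varphi(\sigma_{p+h},\tau_p)&1\le p\le\ell-h,\\ \tau_p&p>\ell-h.\end{cases}$$
By (F1) this is well defined. It takes at most $M$ values.

Colour the root $(v,x)$ by $(0,f(v),x)$. The colour of a non-root vertex or of an edge lists:

- its layer or step $i$, and the class of its bag;
- the $f$-value of its owner, or, for an edge, of the owners of its two ends in order;
- the checks $c_p$ with $i-h<p\le i$ for a vertex, or with $i-h\le p\le i$ for an edge.

These checks depend only on recorded letters. There are $r$ of them for a vertex and at most $r+1$ for an edge. So the numbers of colours are as claimed.

Suppose that $X\ne X'$ are two vertices, or two edges, that have the same colour and conflict. Let $P_0$ be a shortest path joining them. It has length at most $\ell$. For vertices, put $P=P_0$. For edges, let $P$ be the walk that traverses $X$, then $P_0$, then $X'$.

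Assign heights along $P$ so that $X$ is at height $i$ if it is a vertex in layer $i$, or between heights $i-1$ and $i$ if it is an edge in step $i$. Then $X'$ is at the same heights shifted by $j\ell$, for some integer $j$.

**Claim 1: $j=0$.**

Suppose not. For vertices, $P_0$ or its reverse is then a forward walk of length $\ell$.

For edges, the heights of the ends of $P_0$ differ by at least $|j|\ell-1$. So $|j|=1$ and the difference is $\ell-1$ or $\ell$. Length and height difference have the same parity, so $P_0$ is monotone. After extending it by one of $X,X'$ if necessary, we get a forward walk of length $\ell$ between corresponding ends of the two edges.

In both cases, (F2) contradicts the equality of the $f$-values.

**Claim 2: $X$ and $X'$ are not roots, and they belong to the same bag.**

The ends of $P_0$ now differ in height by at most one. If $P_0$ contained roots at different heights, its length would be at least $2\ell-1>\ell$. So all its roots have the same height. The subpath between any two of them stays within $h$ of that height. By (F3), all roots on $P_0$ lie in one cluster $Q_v$.

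Distinct roots of $Q_v$ have different colours, so $X$ and $X'$ are not roots. If $P_0$ has no root, it stays in one bag. Otherwise, the bags of $X$ and $X'$ both contain $v$. They are in the same class, so they coincide.

**Claim 3.** *There is an interval $J=[p_0,p_1]\subseteq[1,\ell]$ such that $X$ lies at heights in $[p_0-1,p_1]$, and $X,X'$ record the same letters at positions outside $J$. Moreover, either $|J|\le h$, or the following exceptional case holds: $X,X'$ are edges, $|J|=h+1$, and the heights of $P$ range over exactly $[p_0-1,p_1]$.*

By Claim 1, $P$ crosses each unit interval in its range of heights at least twice. The range therefore has length at most $\lfloor\ell/2\rfloor=h$ for vertices, and at most $\lfloor(\ell+2)/2\rfloor=h+1$ for edges.

If the range is contained in $[0,\ell]$, let $J$ be the set of steps used by $P$. Letters at other positions do not change along $P$.

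Otherwise the range has $0$ or $\ell$ in its interior, and so lies within $h$ of that value. By (F3), $X$ and $X'$ have the same source in the first case and the same target in the second. Take $J=[1,h]$ or $J=[\ell-h+1,\ell]$, respectively.

**Claim 4.** *In the exceptional case, $X$ and $X'$ agree on $\sigma_{p_1}$ and $\tau_{p_0}$.*

Here $p_1=p_0+h$, so both positions are active or neither is. In the latter case there is nothing to prove. In the former, every edge of $P$ records a pair $(\sigma_{p_1},\tau_{p_0})$, which is an arc by (F1).

Between consecutive edges of $P$, the letter $\tau_{p_0}$ can change only if they meet at height $p_0-1$. The letter $\sigma_{p_1}$ can change only if they meet at height $p_1$.

Each kind of meeting occurs at most once. Two meetings of one kind would use one step four times, while each of the other $h$ steps is used at least twice. Then $P$ would have length at least $2h+4>\ell+2$.

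So each coordinate of the pair changes at most once, and the two do not change simultaneously. If $X$ records $(a,c)$ and $X'$ records $(a',c')$, some edge of $P$ therefore records $(a,c')$ or $(a',c)$. The check $c_{p_0}$ is part of the common colour, so (S) gives $(a,c)=(a',c')$.

**Conclusion.** Consider any other recorded letter at a position $p\in J$.

- If it is $\tau_p$, then $p\le i$ and $p+h>p_1\ge i$. So $c_p$ is part of the colour. This check is either $\tau_p$ itself or $\varphi(\sigma_{p+h},\tau_p)$. In the latter case $X$ and $X'$ agree on $\sigma_{p+h}$ by Claim 3, and hence on $\tau_p$ by (S).
- If it is $\sigma_p$, then $p-h\le p_0-1\le i$, and $c_{p-h}$ is part of the colour. This check is either $\sigma_p$ itself or $\varphi(\sigma_p,\tau_{p-h})$. In the latter case $X$ and $X'$ agree on $\tau_{p-h}$ by Claim 3, and hence on $\sigma_p$ by (S).

Thus $X$ and $X'$ have the same bag, the same layer or step, and the same recorded letters. Hence $X=X'$, a contradiction. This proves Proposition 6. ∎

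## 5. Instances of constant degree

We now prove Proposition 3(b). The proof combines an expander-walk product, as in [AFWZ], with a sparsification in the spirit of Trevisan [T]. The sparsification must also respect the label graph $W$.

**Lemma 7.** Let $W$ have $N$ vertices and $\alpha(W)\le s$. Let $F$ be a positive integer and put $T=\lceil8s(2\ln(FN)+1)\rceil$. There are permutations $\pi_{a,j},\pi'_{a,j}$ of $[F]$, for $a\in V(W)$ and $j\in[T]$, with the following property.

Suppose that $Z\subseteq V(W)$ and an integer $p$ satisfy $|Z|p/F\ge8s$. Suppose that $P_a,P'_a\subseteq[F]$ have size at least $p$ for each $a\in Z$. Then there are $j\in[T]$, $g\in[F]$ and adjacent $a,a'\in Z$ with
$$\pi_{a,j}(g)\in P_a\quad\text{and}\quad\pi'_{a',j}(g)\in P'_{a'}.$$

**Proof.** Choose the permutations independently and uniformly. Fix $Z$ and sets of size exactly $p$. Put $y=|Z|p$ and $z=y/F$, so that $|Z|\ge z\ge8s$.

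Call $a\in Z$ *rich* if it has at least $|Z|/(4s)$ neighbours in $Z$. At least half of $Z$ is rich. Otherwise, greedy selection among the other vertices gives an independent set larger than $(|Z|/2)/(|Z|/(4s)+1)\ge s$.

Fix $(j,g)$. The probability that no rich $a$ has $\pi_{a,j}(g)\in P_a$ is at most $e^{-z/2}$. Given such an $a$, the probability that no neighbour $a'\in Z$ has $\pi'_{a',j}(g)\in P'_{a'}$ is at most $e^{-z/(4s)}$. So $(j,g)$ fails with probability at most $2e^{-z/(4s)}\le e^{-z/(8s)}$.

We use three standard facts about negative association [JP]. A uniformly permuted vector is negatively associated. So is a union of independent negatively associated families. For such a family, the expectation of a product of nonnegative decreasing functions of disjoint sets of variables is at most the product of their expectations.

Apply these facts to the indicators of $\pi_{a,j}(g)\in P_a$ and $\pi'_{a,j}(g)\in P'_a$. All $TF$ pairs $(j,g)$ fail with probability at most $e^{-Ty/(8s)}$.

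For a given $y$, the sets are specified by two $y$-element subsets of $[F]\times V(W)$. The total failure probability is therefore at most
$$\sum_{y\ge1}(FN)^{2y}e^{-Ty/(8s)}\le\sum_{y\ge1}e^{-y}<1.\qquad∎$$

**Proof of Proposition 3(b).** Choose $k$ in Theorem B so large that $\gamma=k^{-(\log k)/25}$ satisfies $\ln(1/(3\gamma))\ge(4/\eta)\ln k$. Let $G_0$ be an instance of that theorem, with $n_0$ vertices and maximum degree at most $D$.

*Walks.* Standard explicit expanders give a $d$-regular multigraph on $V(G_0)$ whose nontrivial normalised eigenvalues have absolute value at most $\gamma$. Here $d$ depends only on $\gamma$. Let $m$ be least with $(3\gamma)^m\le N^{-2}$. Then $m=O(\log N)$, and $k^m\le N^\eta$ for large $N$.

Let $\Omega$ be the set of walks $\omega=(\omega_1,\dots,\omega_m)$ in the expander, counted with edge multiplicities. Each fibre $\Omega_{i,u}=\{\omega:\omega_i=u\}$ has size $F=d^{m-1}=N^{O(1)}$. Identify each fibre with $[F]$.

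The normalised adjacency matrix, restricted to row and column sets of density at most $2\gamma$, has norm at most $3\gamma$. Hence, for any $S_1,\dots,S_m\subseteq V(G_0)$ of density at most $2\gamma$,
$$\Pr_{\omega\in\Omega}[\omega_i\in S_i\text{ for all }i]\le(3\gamma)^m\le N^{-2}.\tag{3}$$

*The instance.* Find the permutations of Lemma 7 by exhaustive search. This takes constant time, since $N$ is constant. Let $V(G)=\Omega\times V(W)$, labelled by the second coordinate.

For each $i\in[m]$, each edge $uv$ of $G_0$ (oriented arbitrarily), each $j\in[T]$ and each $g\in[F]$, put
$$A=\{(\pi_{a,j}(g),a):a\in V(W)\}\subseteq\Omega_{i,u}\times V(W),$$
$$B=\{(\pi'_{a,j}(g),a):a\in V(W)\}\subseteq\Omega_{i,v}\times V(W).$$
Join a vertex of $A$ to a vertex of $B$ whenever their labels are adjacent in $W$. Declare both $(A,B)$ and $(B,A)$ to be bags.

Partition $E(G_0)$ into at most $2D$ matchings. Bags with the same $i$, $j$, direction and matching are disjoint. So $4DmT=O(\log^2N)\le N^\eta$ classes suffice.

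*Completeness.* Given a proper $k$-colouring of $G_0$, colour $(\omega,a)$ by the sequence of colours along $\omega$. This shows $\chi(G)\le k^m\le N^\eta$.

*Soundness.* Suppose $\alpha(G_0)\le\gamma n_0$. We show that every $I\subseteq V(G)$ with $|I|\ge N^\eta|\Omega|$ contains an edge. This implies $\rho(G)\ge N^{1-\eta}$.

Let $I_a=\{\omega:(\omega,a)\in I\}$. The densities of these sets in $\Omega$ sum to at least $N^\eta$. Densities below $1/N$ contribute at most one in total. By dyadic pigeonholing, there are $\theta\ge1/N$ and $Z_0\subseteq V(W)$ such that $I_a$ has density at least $\theta$ for all $a\in Z_0$, and
$$\theta|Z_0|\ge\frac{N^\eta-1}{2(\log_2N+1)}.$$

For $a\in Z_0$, let $S_{a,i}=\{u:|I_a\cap\Omega_{i,u}|\ge\theta F/(2m)\}$. At most $\theta|\Omega|/2$ walks of $I_a$ have $\omega_i\notin S_{a,i}$ for some $i$. The remaining walks have density at least $\theta/2>N^{-2}$. By (3), some $S_{a,i}$ has more than $2\gamma n_0$ vertices.

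This set spans at least $\gamma n_0$ edges of $G_0$, because deleting one end of each edge leaves an independent set. There are at most $mDn_0$ pairs $(i,uv)$. By averaging, one such pair has $u,v\in S_{a,i}$ for all $a$ in a set $Z\subseteq Z_0$ of size at least $\gamma|Z_0|/(mD)$.

Put $p=\lceil\theta F/(2m)\rceil$. For large $N$,
$$\frac{|Z|p}{F}\ge\frac{\gamma\theta|Z_0|}{2m^2D}\ge8s.$$
Lemma 7, applied to $P_a=I_a\cap\Omega_{i,u}$ and $P'_a=I_a\cap\Omega_{i,v}$, now gives an edge inside $I$. ∎

## 6. Proof of Theorem 1

### Hardness

Fix a small $\eta>0$. For strong edge colouring, put $b=1$ and use the instance $G$ itself. For the other problems, use the graph $H$ of Section 4, with $\ell=t$ for vertices and $\ell=t-1$ for edges.

Take $U$ from Lemma 2 and put $N=\delta^b$. Since $\alpha(U^b)$ is bounded independently of $\delta$, Proposition 3 applies to $W=U^b$. We have $L\le N^\eta$ and $r\le b$, so Propositions 5 and 6 give the following bounds.

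| Quantity | YES: at most | NO: at least |
|---|---|---|
| $\chi'_2(G)$ | $2N^{1+5\eta}$ | $N^{2-2\eta}/4$ |
| $\chi_\ell(H)$ | $\ell N^{3\eta}\delta^r$ | $N^{1-\eta}\delta^r$ |
| $\chi'_{\ell+1}(H)$ | $\ell N^{5\eta}\delta^{r+1}$ | $N^{1-2\eta}\delta^{r+1}/2$ |

For large $N$, each gap exceeds $N^{1-8\eta}$.

*Part 1.* Use Proposition 3(a) and the thin version. For strong edge colouring, $n=N$. In the other cases, (2) gives $N\ge(n/\ell)^{b/(b+1)}$. The exponent $b/(b+1)$ is $1/2$ for even $\ell$ and $2/3$ for odd $\ell$, so it equals $\nu$. For small enough $\eta$, the gap exceeds $n^{\nu-\varepsilon}$.

*Part 2.* Use Proposition 3(b) and the full version, so that $b=\zeta$. The output graph has maximum degree at most $2L\delta\le2\delta^{1+b\eta}$. This follows from (1), or from $\Delta(G)\le LN$ in the case of strong edge colouring. Given a large $\Delta$, take $\delta=\lfloor(\Delta/2)^{1/(1+b\eta)}\rfloor$. For small enough $\eta$, the gap $\delta^{b(1-8\eta)}$ exceeds $\Delta^{\zeta-\varepsilon}$.

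### Greedy colouring

As in the greedy analysis of [KLP], we split each short path near its middle. Write $B_j(x)$ for the set of vertices within distance $j$ of a vertex or edge $x$.

*Vertices.* Put $h=\lfloor t/2\rfloor$ and $K=\max_v|B_h(v)|$. The vertices of such a ball conflict pairwise, so $K\le\chi_t$. Since $|B_t(v)|\le K|B_{t-h}(v)|$, the greedy ratio is at most
$$\min\{\max_v|B_{t-h}(v)|,\ n/K\}.$$
The first term is $O(\Delta^{\lceil t/2\rceil})$. It is also at most $K$ for even $t$, and at most $K^2$ for odd $t\ge3$. This gives ratios $n^{1/2}$ and $n^{2/3}$, respectively.

*Edges.* Put $\ell=t-1$ and $h=\lfloor\ell/2\rfloor$. Let $K$ be the largest number of edges meeting a ball $B_h(v)$ around a vertex. These edges conflict pairwise, so $K\le\chi'_t$. An edge $e$ conflicts with fewer than $K|B_{\ell-h}(e)|$ others. The greedy ratio is therefore at most
$$\max_e|B_{\ell-h}(e)|=O(\min\{n,\Delta^{\lfloor t/2\rfloor}\}).$$
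This settles $t=2$ and all the degree bounds. For the remaining cases, double counting gives
$$\sum_e|B_h(e)|\le nK.\tag{4}$$

For odd $t$, we have $\ell-h=h$. By (4), at most $K\sqrt n$ edges have $|B_h(e)|>\sqrt n$. Every other edge has fewer than $K\sqrt n$ conflicts. So greedy colouring uses $O(K\sqrt n)$ colours.

For even $t\ge4$, a breadth-first search tree shows that $|B_{h+1}(v)|\le K+1$. So the ratio is at most $4K$. Also, since $h\ge1$, we have $|B_h(uv)|\ge(\deg u+\deg v)/2$. Then (4) gives $\sum_v(\deg v)^2\le2nK$, and Cauchy–Schwarz gives $|E|\le n\sqrt K$. The ratio is thus at most $\min\{4K,n/\sqrt K\}=O(n^{2/3})$. ∎

## References

[AFWZ] N. Alon, U. Feige, A. Wigderson, D. Zuckerman. Derandomized graph products. *Computational Complexity* 5 (1995).

[AGH] G. Agnarsson, R. Greenlaw, M. M. Halldórsson. On powers of chordal graphs and their colorings. *Congressus Numerantium* 144 (2000).

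[AMS] N. Alon, A. Moitra, B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC 2012. arXiv:1111.0253.

[CLN] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Coloring graph powers: graph product bounds and hardness of approximation. LATIN 2014.

[FK] U. Feige, J. Kilian. Zero knowledge and the chromatic number. *Journal of Computer and System Sciences* 57 (1998).

[JP] K. Joag-Dev, F. Proschan. Negative association of random variables with applications. *Annals of Statistics* 11 (1983).

[K] S. Khot. Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring. FOCS 2001.

[KLP] I. Katsikarelis, M. Lampis, V. Th. Paschos. Improved (in-)approximability bounds for $d$-Scattered Set. arXiv:1910.05589.

[M] S. T. McCormick. Optimal approximation of sparse Hessians and its equivalence to a graph coloring problem. *Mathematical Programming* 26 (1983).

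[MS] M. Mastrolilli, O. Svensson. Hardness of approximating flow and job shop scheduling problems. *Journal of the ACM* 58(5) (2011).

[T] L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. STOC 2001.

[Z] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007).
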